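\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Corrected diffusion approximation of all orders]
{Corrected diffusion approximation of all orders for products of
random matrices conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be the centred logarithmic norm of a product of i.i.d.\ random
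matrices applied to a vector or, more generally, a Markov random walk with a
spectral gap. Let $\tau_x$ be the first time at which $x+S_n\le0$. We prove a
Berry--Esseen-type inequality of optimal order for $\pr(x+S_n>y,\tau_x>n)$.
Under a Cram\'er-type condition, which holds for every Zariski dense law on
$SL_d(\R)$ with an exponential moment, we expand this probability to every
order in $n^{-1/2}$, uniformly in $x,y\ge0$. The law of the matrices may be
finitely supported: the proofs use no density, no regeneration and no
Wiener--Hopf factorisation.
\end{abstract}

\maketitle

\section{Introduction}
Let $\{g_k\}$ be independent, identically distributed random matrices in
$GL_d(\R)$, $d\ge2$, with top Lyapunov exponent $\gamma$. Fix a unit vector
$\mathbf e$, let $\xi_n$ be the line spanned by $g_n\cdots g_1\mathbf e$ and put
\begin{equation}\label{eq:matrix}
S_n:=\log|g_n\cdots g_1\mathbf e|-n\gamma .
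\end{equation}
For $x\ge0$ let $\tau_x:=\inf\{n\ge1:x+S_n\le0\}$. Our aim is to compute
$\pr(x+S_n>y,\tau_x>n)$ up to an arbitrary power of $1/n$, uniformly in
$x,y\ge0$.

Write $\ph$ and $\Phi$ for the standard normal density and distribution
function. For sums of i.i.d.\ variables with zero mean, unit variance and a
finite third moment, Denisov, Tarasov and Wachtel~\cite{DTW26}, extending their
work \cite{DTW24} on $x=0$, have shown that
\begin{multline}\label{eq:DTW}
\pr(x+S_n\ge y,\tau_x>n)
=\Phi\Big(\frac{y+x}{\sqrt n}\Big)-\Phi\Big(\frac{y-x}{\sqrt n}\Big)\\
+\frac{2\E|x+S_{\tau_x}|}{\sqrt n}\,\ph\Big(\frac y{\sqrt n}\Big)
+O\Big(\frac{1+x}{\sqrt n(x+\sqrt n)}\Big).
\end{multline}
For $x$ of order $\sqrt n$ the first correction is due to Siegmund and
Yuh~\cite{SY}. Longer expansions for independent increments, in various zones
of $x$ and $y$, are given in \cite{Bor,Nag,DTW23,Tar}. For walks driven by a
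finite Markov chain see Presman~\cite{Pre} and Fuh~\cite{Fuh}. These longer
expansions rest on factorisation identities.

Much less is known about \eqref{eq:matrix}. Grama, Le Page and
Peign\'e~\cite{GLP} found the leading term of $\pr(\tau_x>n)$ and the Rayleigh
limit of the conditioned walk. Grama, Lauvergnat and Le Page~\cite{GLL} treated
Markov walks with a spectral gap and obtained a relative error $O(n^{-\eps})$
with a small $\eps>0$. The leading term of the local probabilities was found by
Grama, Quint and Xiao~\cite{GQX}. To the best of our knowledge, neither the
optimal rate nor any term beyond the first has been established. The difficulty
is that the chain $\{\xi_n\}$ need not regenerate. It has a spectral gap on
H\"older functions, and killing destroys H\"older continuity.

We work in the following setting. Let $(\xi_n,S_n)$ be a Markov random walk on
$\X\times\R$: we have $S_0=0$, and the law of $(\xi_{n+1},S_{n+1}-S_n)$ given
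the past depends on $\xi_n$ only. We write $\pr_\xi$ for its law when
$\xi_0=\xi$. Let $\B$ be a Banach space of bounded measurable functions on $\X$
with $1\in\B$ and $\sup|f|\le\|f\|$, and put
$$
P_\theta f(\xi):=\E_\xi[e^{\theta S_1}f(\xi_1)].
$$
In the conditions below $a_0>0$, $\rho<1$, $C$ and the integer $A\ge1$ are
constants.
\begin{itemize}
\item[(A1)] $\sup_\xi\E_\xi e^{a_0|S_1|}<\infty$, and $P_\theta$ is a
holomorphic family of bounded operators on $\B$ for $|\Re\theta|<a_0$. There is
a probability measure $\nu$ with $\|P_0^nf-\nu(f)\|\le C\rho^n\|f\|$. The
eigenvalue $e^{\lambda(\theta)}$ of $P_\theta$ which is close to $1$ for small
$\theta$ satisfies $\lambda'(0)=0$ and $\lambda''(0)>0$.
\item[(A2)] If $H:\R^n\to\B$ satisfies $\|H(s)\|\le1$ and
$\|H(s)-H(s')\|\le\max_i|s_i-s_i'|$, then the function
$\xi\mapsto\E_\xi[H(S_1,\dots,S_n)(\xi_n)]$ belongs to $\B$ and has norm at most
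$Cn^A$.
\item[(A3)] The spectral radius of $P_{ib}$ is less than $1$ for real $b\ne0$,
and $\|P_\theta^n\|\le C|\theta|^A\rho^n$ for all $n$ when $|\Re\theta|$ is small
enough and $|\Im\theta|$ is large enough.
\end{itemize}
For independent increments with an exponential moment, (A3) is Cram\'er's
condition. For uniformly ergodic chains one takes all bounded measurable
functions as $\B$, and (A2) is then automatic. Our main example is the following.

\begin{proposition}\label{prop:matrix}
Assume that $\E\max(\|g_1\|,\|g_1^{-1}\|)^\eps<\infty$ for some $\eps>0$. If the
semigroup generated by the support of $g_1$ is strongly irreducible and
proximal, then \eqref{eq:matrix} satisfies {\rm(A1)} and {\rm(A2)} on a space of
H\"older functions. If $g_1\in SL_d(\R)$ and this semigroup is Zariski dense in
$SL_d(\R)$, then {\rm(A1)--(A3)} hold.
\end{proposition}

Rescaling $S_n$, we assume from now on that $\lambda''(0)=1$. Put
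$\kappa:=\lambda'''(0)$ and
$$
m(\xi):=\lim_{n\to\infty}\E_\xi S_n,\qquad
V(\xi,x):=m(\xi)-\E_\xi[S_{\tau_x}+m(\xi_{\tau_x})].
$$
The function $V$ is the harmonic function of \cite{GLP,GLL}. We shall see that
$m$ and $V-x$ are bounded. Our first result extends \eqref{eq:DTW} and needs no
non-lattice assumption.

\begin{theorem}\label{thm:BE}
Assume {\rm(A1)} and {\rm(A2)}. Then, for all $\xi\in\X$, $x,y\ge0$ and $n\ge1$,
\begin{multline*}
\Big|\pr_\xi(x+S_n>y,\tau_x>n)
-\Big[\Phi\Big(\frac{y+x}{\sqrt n}\Big)-\Phi\Big(\frac{y-x}{\sqrt n}\Big)\Big]\\
-\frac{2(V(\xi,x)-x)}{\sqrt n}\,\ph\Big(\frac y{\sqrt n}\Big)\Big|
\le C\frac{1+x}{\sqrt n(x+\sqrt n)}.
\end{multline*}
\end{theorem}

\begin{corollary}\label{cor:BE}
Assume {\rm(A1)} and {\rm(A2)}. If $x\le\sqrt n$ and $V=V(\xi,x)>0$, then
\begin{multline*}
\Big|\frac{\pr_\xi(\tau_x>n)}{V\sqrt{2/(\pi n)}}-1\Big|
+\sup_{y\ge0}\Big|\pr_\xi(x+S_n>y\,|\,\tau_x>n)-e^{-y^2/2n}\Big|\\
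\le C\,\frac{1+x}{V}\Big(\frac1{\sqrt n}+\frac{x^2}n\Big).
\end{multline*}
\end{corollary}

The simple random walk shows that the rate $n^{-1/2}$ cannot be improved under
these assumptions. Our main result says that under (A3) the approximation can be
corrected to every order.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)} and let $f\in\B$. There exist polynomials $p_j(t)$ and
$q_j(u,v)$, $j\ge1$, such that for every $r\ge1$, uniformly in $\xi\in\X$ and
$x,y\ge0$,
\begin{multline}\label{eq:main}
\E_\xi[f(\xi_n);x+S_n>y,\tau_x>n]=\nu(f)\big[\Phi(v+u)-\Phi(v-u)\big]\\
+\sum_{j=1}^r\frac{p_j(v-u)\ph(v-u)-q_j(u,v)\ph(v+u)}{n^{j/2}}
+O\big(n^{-(r+1)/2}\big),
\end{multline}
where $u=x/\sqrt n$ and $v=y/\sqrt n$. The $p_j$ are the Edgeworth polynomials of
the free walk, and their coefficients are bounded functions of $\xi$. The
coefficients of $q_j$ are bounded functions of $(\xi,x,y)$ which converge faster
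than any power as $x\to\infty$ and as $y\to\infty$. For $f=1$,
\begin{align*}
p_1(t)&=m(\xi)+\frac\kappa6(t^2-1),\\
q_1(u,v)&=m(\xi)-2\big(V(\xi,x)-x\big)+\frac\kappa6(v^2-u^2-1).
\end{align*}
\end{theorem}

One formula thus covers all positions of the two endpoints. If both are of order
$\sqrt n$, it extends the approximation of \cite{SY} to all orders. If $x$ is
fixed and $V(\xi,x)>0$, division by $\pr_\xi(\tau_x>n)$ gives an Edgeworth
expansion around the Rayleigh law. For endpoints near the boundary we obtain the
following.

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main} there exist functions $U_j$ such
that, for every $r\ge0$,
$$
\E_\xi[f(\xi_n);x+S_n>y,\tau_x>n]
=\sum_{j=0}^r\frac{U_j(\xi,x,y)}{n^{j+1/2}}
+O\Big(\frac{(1+x+y)^{2r+3}}{n^{r+3/2}}\Big).
$$
The function $U_0$ does not depend on $y$, and $U_0=\sqrt{2/\pi}\,V$ for $f=1$.
In particular, $\pr_\xi(\tau_x>n)$ has a complete expansion in the powers
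$n^{-j-1/2}$, while $\pr_\xi(\tau_x=n)$ and
$\pr_\xi(x+S_n\in(y,y'],\tau_x>n)$ have complete expansions in the powers
$n^{-j-3/2}$, $j\ge0$.
\end{corollary}

We assume exponential moments and do not track how the constants depend on the
law. So Theorem~\ref{thm:BE} does not contain \eqref{eq:DTW}, and it says nothing
about the power of the Lyapunov ratio discussed in \cite{DTW26}.

The proof of Theorem~\ref{thm:BE} follows the smoothing and reflection scheme of
\cite{DTW24,DTW26}. The proof of Theorem~\ref{thm:main} needs a substitute for
the factorisation. Far from the boundary, the Laplace transform of $\tau_x$ is a
multiple of a single exponential solution, up to a very small error. We express
this multiple as a ratio of two functionals of the walk stopped on leaving an
interval of length $2\ell$. The ratio is holomorphic in a disc of radius of order
$1/\ell$, and its Taylor coefficients converge faster than any power of $\ell$.
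Their limits give the expansion. For matrices, the essential external input is
the spectral gap theorem of Li~\cite{Li}.

\section{Preliminary estimates}
In this section and the next we assume (A1) and (A2). The constants $C$, $c>0$
and $\rho<1$ may change from line to line, but they never depend on $\xi,x,y,n$.
We write
$$
\tau:=\tau_x,\qquad \pi_n:=\frac{1+x}{x+\sqrt n},\qquad
P\psi(\xi,x):=\E_\xi\psi(\xi_1,x+S_1).
$$
By (A1) and analytic perturbation theory there is $b_0>0$ such that, for
$|\theta|\le2b_0$,
\begin{equation}\label{eq:pert}
P_\theta^n=e^{n\lambda(\theta)}\Pi_\theta+O(\rho^n),\quad
\Pi_\theta f=\nu_\theta(f)h_\theta,\quad
h_\theta:=\Pi_\theta1=1+\theta m+O(\theta^2).
\end{equation}
All terms are holomorphic in $\theta$, and $\nu_0=\nu$. We take $b_0$ so small
that $|h_\theta-1|\le1/2$ and
$\Re\lambda(\theta)\le(\Re\theta)^2-(\Im\theta)^2/4$. It follows that the central
limit theorem holds uniformly in $\xi$, and that
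$e^{\theta S_n-n\lambda(\theta)}h_\theta(\xi_n)$ and $S_n+m(\xi_n)$ are
martingales. Doob's inequality for the first of them gives
\begin{equation}\label{eq:max}
\pr_\xi\Big(\max_{k\le n}|S_k|\ge t\Big)\le Ce^{-c\min(t,t^2/n)}.
\end{equation}
Since $\sup|P_{ib}^kf|\le\sup|f|$, \eqref{eq:pert} implies that
$|e^{k\lambda(ib)}\nu_{ib}(f)|\le2\sup|f|+C\rho^k\|f\|$. Taking
$k=\lfloor n/2\rfloor$, we get
\begin{equation}\label{eq:LY}
\sup|P_{ib}^nf|\le Ce^{-cnb^2}\sup|f|+C\rho^n\|f\|,\qquad|b|\le b_0.
\end{equation}

\begin{lemma}\label{lem:tau}
For $\ell\ge1$ let $N_\ell$ be the number of indices $0\le k<\tau$ with
$x+S_k\le\ell$, and let $T_\ell:=\inf\{n\ge1:x+S_n\notin(0,\ell]\}$. Put
$a_1:=a_0/2$. Then
\begin{gather}
\pr_\xi(N_\ell>n)+\pr_\xi(T_\ell>n)\le Ce^{-cn/\ell^2},\label{eq:visits}\\
\E_\xi e^{a_1|x+S_\tau|}\le C,\label{eq:over}\\
\ell\,\pr_\xi(x+S_{T_\ell}>\ell)\le x+C,\label{eq:ruin}\\
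\pr_\xi(\tau>n)\le C\pi_n.\label{eq:tail}
\end{gather}
\end{lemma}
\begin{proof}
By the central limit theorem there is $k\le C\ell^2$ with
$\inf_\xi\pr_\xi(S_k\le-\ell)\ge c$. So every visit to $[0,\ell]$ is followed by
an exit within $k$ steps with probability at least $c$. Together with
$T_\ell\le N_\ell+1$ this gives \eqref{eq:visits}. Decomposing according to the
position before the exit, we have
$$
\E_\xi[e^{a_1|x+S_\tau|};\tau<\infty]
\le\sum_{j\ge0}\E_\xi N_{j+1}\,\sup_{\xi'}\E_{\xi'}[e^{a_1|S_1|};S_1\le-j]\le C.
$$
This bound and optional stopping of $S_n+m(\xi_n)$ at $T_\ell$ give
\eqref{eq:ruin}.

Let $\ell_j=2^{-j}\sqrt n$ for $0\le j\le J$, where $\ell_J\in[1,2)$, and let
$\ell_{J+1}=0$. On $\{\tau>n\}$ the walk either exceeds $\ell_0$ before $\tau$,
or spends at least $2^{-j-1}n$ steps in $(\ell_{j+1},\ell_j]$ for some $j\le J$.
By \eqref{eq:ruin}, \eqref{eq:visits} and the strong Markov property,
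$$
\pr_\xi(\tau>n)\le C\frac{1+x}{\sqrt n}\Big(1+\sum_{j\ge0}2^je^{-c2^j}\Big).
$$
This proves \eqref{eq:tail}. In particular $\tau$ is finite, which completes the
proof of \eqref{eq:over}.
\end{proof}

Fix an even probability density $\omega$ which is positive on $[-1,1]$, has a
finite variance, and whose Fourier transform $\widehat\omega$ vanishes outside
$[-b_0,b_0]$. A multiple of $(\sin(\eps x)/x)^4$ will do. Local bounds of the
following order go back, for matrices, to \cite{GQX}. Our proof avoids time
reversal.

\begin{lemma}\label{lem:local}
For all $y\in\R$ and $n\ge1$,
\begin{gather}
\pr_\xi(x+S_n\in[y,y+1],\tau>n)\le C\pi_n/\sqrt n,\label{eq:loc1}\\
\E_\xi[e^{a_1|x+S_\tau|};\tau=n]\le C\pi_n/n.\label{eq:loc2}
\end{gather}
\end{lemma}
\begin{proof}
Fourier inversion and \eqref{eq:LY} give
$\pr_\xi(S_n\in[t,t+1])\le C\E_\xi\omega(S_n-t)\le C/\sqrt n$. The Markov
property at time $\lfloor n/2\rfloor$ and \eqref{eq:tail} now give
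\eqref{eq:loc1}. By (A1) and a decomposition at the last step, \eqref{eq:loc2}
follows from
\begin{equation}\label{eq:loc3}
\pr_\xi(x+S_n\le j,\tau>n)\le Cj^3\pi_n/n,\qquad j\ge1,\ n\ge6.
\end{equation}

To prove this, take a $1$-Lipschitz function $\eta$ with
$1_{[-1,\infty)}\le\eta\le1_{(-2,\infty)}$ and put
$$
F_k(\xi,x):=\E_\xi\Big[\eta(j-x-S_k)\prod_{i=0}^k\eta(x+S_i)\Big],\qquad
\widehat F_k(b):=\int e^{-ibx}F_k(\cdot,x)\,dx .
$$
For a fixed path, the expression in brackets vanishes for $x$ outside an interval
of length $j+4$. Hence (A2) gives $\|\widehat F_k(b)\|\le Cjk^{A+1}$. Moreover,
$|\widehat F_k(b)|\le I_k:=\widehat F_k(0)$.

Replacing $x$ by $x-2$ and using \eqref{eq:visits} and \eqref{eq:max}, we obtain
$$
\sum_{i=1}^kI_i(\xi)
\le Cj^2\int_0^\infty\pr_\xi\Big(x+\min_{i\le k}S_i\le j+4\Big)dx
\le Cj^3\sqrt k.
$$
So for $k\ge2$ there is $1\le i\le k/2$ with $\nu(I_i)\le Cj^3/\sqrt k$. Dropping
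the first $k-i$ factors of the product and using the translation invariance of
Lebesgue measure, we see that $I_k\le P_0^{k-i}I_i$. By (A1),
$$
\sup I_k\le\nu(I_i)+Cjk^{A+1}\rho^{k}\le Cj^3/\sqrt k .
$$

Let $k=\lfloor n/3\rfloor$. If $x>0$ and $|x'-x|\le1$, then
$\pr_\xi(x+S_k\le j,\tau_x>k)\le F_k(\xi,x')$. This probability is therefore at
most $C(F_k*\omega)(\xi,x)$. By \eqref{eq:LY},
$$
\sup P^{n-2k}(F_k*\omega)
\le\int_{-b_0}^{b_0}\sup\big|P_{ib}^{n-2k}\widehat F_k(b)\big|\,db\le Cj^3/n.
$$
The Markov property at times $k$ and $n-k$, together with \eqref{eq:tail}, gives
\eqref{eq:loc3}.
\end{proof}

\section{Proof of Theorem~\ref{thm:BE}}
Let $U$ have density $\omega$ and consider the odd function
$$
\psi(x):=\pr(x+U>y)-\pr(x+U<-y).
$$
For $x>0$ we have $|\psi(x)-1_{\{x>y\}}|\le2\pr(|U|\ge|x-y|)$. By \eqref{eq:loc1},
\begin{equation}\label{eq:smooth}
\pr_\xi(x+S_n>y,\tau>n)=\E_\xi[\psi(x+S_n);\tau>n]+O(\pi_n/\sqrt n).
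\end{equation}
By the strong Markov property,
\begin{equation}\label{eq:split}
\E_\xi[\psi(x+S_n);\tau>n]
=P^n\psi(\xi,x)-\sum_{k=1}^n\E_\xi[P^{n-k}\psi(\xi_k,x+S_k);\tau=k].
\end{equation}
Fourier inversion gives
$$
P^k\psi(\xi,x)=\frac1\pi\,\mathrm{p.v.}\!\int
e^{ibx}\,P_{ib}^k1(\xi)\,\widehat\omega(b)\cos(by)\,\frac{db}{ib}.
$$
The remainder of $P_\theta^k1$ in \eqref{eq:pert} vanishes at $\theta=0$, so it is
$O(|\theta|\rho^k)$. Thus, for $|b|\le b_0$ and $k\ge1$,
$$
P_{ib}^k1\cdot\widehat\omega(b)
=e^{-kb^2/2}\Big(1+ibm+\frac{\kappa k}6(ib)^3\Big)
+O\big(b^2e^{-ckb^2}+|b|\rho^k\big).
$$
Put $W_k(x):=\Phi((y+x)/\sqrt k)-\Phi((y-x)/\sqrt k)$. Integrating, we obtain,
uniformly in $x\in\R$,
$$
P^k\psi(\xi,x)=W_k(x)+m(\xi)W_k'(x)+\frac{\kappa k}6W_k'''(x)+O(1/k).
$$
Let $\alpha_k:=\kappa kW_k'''(0)/6$ and
$\beta_k:=W_k'(0)=2k^{-1/2}\ph(y/\sqrt k)$. We have $W_k(0)=0$,
$|W_k^{(j)}|\le Ck^{-j/2}$ and $|\partial_kW_k^{(j)}|\le Ck^{-j/2-1}$. Hence
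$|\alpha_k|+|\beta_k|\le Ck^{-1/2}$, and
\begin{align}
P^n\psi(\xi,x)&=W_n(x)+\alpha_n+m(\xi)\beta_n+O(\pi_n/\sqrt n),
&&x\ge0,\label{eq:start}\\
P^k\psi(\xi,x)&=\alpha_k+(x+m(\xi))\beta_k+O\big((1+x^2)/k\big),
&&x\in\R.\label{eq:end}
\end{align}
Also $|\alpha_{n-k}-\alpha_n|+|\beta_{n-k}-\beta_n|\le Ckn^{-3/2}$ for $k\le n/2$.

Put $Z:=x+S_\tau+m(\xi_\tau)$. We claim that the sum in \eqref{eq:split} equals
$\alpha_n+\beta_n\E_\xi Z+O(\pi_n/\sqrt n)$. By \eqref{eq:end}, \eqref{eq:over}
and \eqref{eq:loc2}, the terms with $k\le n/2$ differ from
$\E_\xi[\alpha_n+\beta_nZ;\tau\le n/2]$ by at most
$$
C\sum_{k\le n/2}\Big(\frac1n+\frac k{n^{3/2}}\Big)\E_\xi[1+Z^2;\tau=k]
\le\frac Cn+\frac C{n^{3/2}}\sum_{k\le n}\pi_k\le C\frac{\pi_n}{\sqrt n}.
$$
Here we have used $\pi_n\ge n^{-1/2}$ and $\pi_k\le\pi_n\sqrt{n/k}$. By
\eqref{eq:end} and \eqref{eq:loc2}, the terms with $k>n/2$ contribute at most
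$$
C\frac{\pi_n}n\sum_{k\le n}(n-k+1)^{-1/2}\le C\frac{\pi_n}{\sqrt n}.
$$
Finally, $\E_\xi[|\alpha_n+\beta_nZ|;\tau>n/2]\le C\pi_n/\sqrt n$ by the Markov
property, \eqref{eq:over} and \eqref{eq:tail}. This proves the claim. Since
$m(\xi)-\E_\xi Z=V(\xi,x)-x$, the theorem follows from \eqref{eq:smooth},
\eqref{eq:split} and \eqref{eq:start}.

To get Corollary~\ref{cor:BE}, note that $W_n(x)=x\beta_n+O(x^3n^{-3/2})$. So
$$
\pr_\xi(x+S_n>y,\tau>n)=V\sqrt{\frac2{\pi n}}\,e^{-y^2/2n}
+O\Big(\frac{1+x}n+\frac{x^3}{n^{3/2}}\Big),
$$
and it remains to divide by the same relation at $y=0$.

\section{Proof of Theorem~\ref{thm:main}}
We now assume (A3) as well, and allow the constants to depend on $f$. Let
$$
\theta(w)=\sum_{i\ge1}\theta_iw^i=w-\frac\kappa6w^2+\dots
$$
be the holomorphic solution of $\lambda(\theta(w))=w^2/2$. We decrease $b_0$ so
that, for small $w$, the only solutions of $e^{\lambda(\theta)}=e^{w^2/2}$ with
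$|\theta|\le2b_0$ are $\theta(w)$ and $\theta(-w)$. By (A3) and compactness there
is $a\in(0,b_0/4)$ such that
\begin{equation}\label{eq:high}
\|P_\theta^n\|\le C(1+|\theta|)^A\rho^n,\qquad|\Re\theta|\le a,\ |\Im\theta|\ge b_0.
\end{equation}

We view a function $\psi$ on $\X\times\R$ as a map from $\R$ to $\B$. We call it
smooth if all the norms
$\|\psi\|_k:=\max_{j\le k}\sup_x\|\partial_x^j\psi(\cdot,x)\|$ are finite. Put
$k_0:=A+2$ and $\widetilde\psi(\theta):=\int e^{-\theta x}\psi(\cdot,x)\,dx$. If
$\psi$ is smooth, $|\alpha|\le a$, and the transforms of $\psi$ and its
derivatives converge absolutely on the line $\Re\theta=\alpha$, then
\begin{equation}\label{eq:inv}
P^n\psi(\xi,x)=\frac1{2\pi i}\int_{\Re\theta=\alpha}
e^{\theta x}P_\theta^n\widetilde\psi(\theta)(\xi)\,d\theta .
\end{equation}
Fix a smooth non-decreasing function $\chi$ which vanishes on $(-\infty,0]$ and
equals $1$ on $[1,\infty)$, and put $\chi_\delta(x):=\chi(x/\delta)$ for
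$0<\delta\le1$. Let each $\eta_i$ be one of $1$, $\chi_\delta$, $1-\chi_\delta$,
and let $\psi$ be smooth. Differentiating in $x$ and applying (A2), we get
\begin{equation}\label{eq:soft}
\Big\|\E_\xi\Big[\psi(\xi_n,x+S_n)\prod_{i=0}^n\eta_i(x+S_i)\Big]\Big\|_k
\le C_k\Big(\frac{n+1}\delta\Big)^{A+k+1}\|\psi\|_{k+1}.
\end{equation}

\begin{lemma}\label{lem:free}
If $a$ is small enough, then for all $t\in\R$, $n\ge0$ and $0<\delta\le1$,
\begin{gather}
\pr_\xi(|S_n-t|\le\delta)\le C(\delta+\delta^{-A}\rho^n),\label{eq:anti}\\
\E_\xi[f(\xi_n);S_n>t]=\frac1{2\pi i}\int_{a-ib_0}^{a+ib_0}
e^{n\lambda(\theta)-\theta t}\,\Pi_\theta f(\xi)\frac{d\theta}\theta
+\eps_n(\xi,t),\label{eq:free}
\end{gather}
where $|\eps_n(\xi,t)|\le C\rho^ne^{-at}$. Moreover, for smooth $\psi$ and
$k,n\ge1$,
\begin{equation}\label{eq:diff}
\sup|(P-I)^kP^n\psi|\le C_kn^{1-k}\|\psi\|_{k_0}.
\end{equation}
\end{lemma}
\begin{proof}
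The indicator of $[t-\delta,t+\delta]$ has a smooth majorant whose transform is
$O(e^{-\alpha t}\delta(1+\delta|\theta|)^{-k_0})$ on the line $\Re\theta=\alpha$.
By \eqref{eq:inv}, \eqref{eq:pert} and \eqref{eq:high},
\begin{equation}\label{eq:anti2}
\pr_\xi(|S_n-t|\le\delta)\le Ce^{-\alpha t}
\big(\delta e^{n\alpha^2}+\delta^{-A}\rho^n\big),\qquad0\le\alpha\le a .
\end{equation}
The case $\alpha=0$ is \eqref{eq:anti}.

Next we replace $1_{\{S_n>t\}}$ by $\chi_\delta(S_n-t)$ and use \eqref{eq:inv}
with $\alpha=a$. The transform of $\chi_\delta(\cdot-t)$ is
$\theta^{-1}e^{-\theta t}\int e^{-\delta\theta x}\chi'(x)\,dx$. The last integral
is $1+O(\delta)$ for $|\Im\theta|\le b_0$ and $O((1+\delta|\theta|)^{-k_0})$ on the
whole line. So $|\eps_n|$ is bounded by the right hand side of \eqref{eq:anti2}
with $\alpha=a$. Take $\delta=e^{-2na^2}$ and choose $a$ so small that
$e^{2Aa^2}\rho<1$. This proves \eqref{eq:free}.

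To bound $(P-I)^kP^n\psi$ at the point $x$, we cut $\psi$ off smoothly outside
$[x-n,x+n]$. By \eqref{eq:max} this costs $C_ke^{-cn}\|\psi\|_0$. The transform of
the truncated function at $ib$ has norm at most
$Cn(1+|b|)^{-k_0}\|\psi\|_{k_0}$. Furthermore,
$$
\|(P_{ib}-I)^kP_{ib}^n\|\le C_k\big(b^{2k}e^{-nb^2/4}+(1+|b|)^A\rho^n\big)
\le C_kn^{-k}(1+|b|)^A .
$$
Now \eqref{eq:diff} follows from \eqref{eq:inv} with $\alpha=0$.
\end{proof}

Since \eqref{eq:free} describes the free walk, it suffices to study
$$
R_n(\xi,x):=\E_\xi[f(\xi_n);x+S_n>y,\tau\le n].
$$
Fix $w_0>0$, sufficiently small in comparison with $a$. For $|w|\le w_0$ put
$$
z:=e^{w^2/2},\qquad e_w(\xi,x):=e^{\theta(w)x}h_{\theta(w)}(\xi),
$$
so that $Pe_{\pm w}=ze_{\pm w}$. Let $\cW:=\{0<|w|\le w_0:|\arg w|<\pi/4\}$. For
$w\in\cW$ we have $|z|>1$ and $\pm\Re\theta(\pm w)\ge|w|/2$. For such $w$ define
$$
\cE_w\psi(\xi,x):=\E_\xi[z^{-\tau}\psi(\xi_\tau,x+S_\tau)],\qquad
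\Psi_w(\xi,x):=\sum_{n\ge0}z^{-n}\E_\xi[f(\xi_n);x+S_n>y].
$$
By the strong Markov property, $\sum_nz^{-n}R_n=\cE_w\Psi_w$.

To compute $\Psi_w$, we deform the segment in \eqref{eq:free}, keeping its
endpoints, into a path which passes just to the right of $0$ and on which
$|e^{\lambda(\theta)}|<|z|$. We sum over $n$ and move the path back, crossing the
pole at $\theta(w)$. Since $\lambda'(\theta(w))=w/\theta'(w)$, the result is
\begin{equation}\label{eq:Psi}
\Psi_w=\frac{\beta(w)}{w^2}e^{-\theta(w)y}e_w+\Psi_w^*,\qquad
\beta(w):=\frac{w\theta'(w)}{\theta(w)}\nu_{\theta(w)}(f),
\end{equation}
where
$$
\Psi_w^*(\xi,x)=\frac1{2\pi i}\int_{a-ib_0}^{a+ib_0}
\frac{ze^{\theta(x-y)}}{z-e^{\lambda(\theta)}}\Pi_\theta f(\xi)\frac{d\theta}\theta
+\sum_{n\ge0}z^{-n}\eps_n(\xi,y-x).
$$
Both $\beta$ and $\Psi_w^*$ are holomorphic in the whole disc $|w|\le w_0$, and
$|\Psi_w^*|\le Ce^{-ay}$ there for $x\le0$.

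In the next two lemmas a quantity is called \emph{negligible} if it is
$O(\ell^{-N})$ for every $N$, uniformly in $\xi,x,y$ and $w$.

\begin{lemma}\label{lem:far}
Fix $B\ge1$. Let $\ell\ge2$, $w\in\cW$ and $\Re w^2\ge\ell^{-B}$. If $\psi$ is one
of $e_w$, $\Psi_w$, $\Psi_w^*$, then there is a number $c_*=c_*(\psi,w,\ell)$ such
that $\cE_w\psi-c_*e_{-w}$ is negligible on $\{x\ge\ell\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:Psi} and $|w|^{-2}\le\ell^B$, it suffices to consider $e_w$ and
$\Psi_w$. Put $\delta:=e^{-\sqrt\ell}$. If $\psi=e_w$, let
$\psi^\delta:=(1-\chi(x-1))e_w$. If $\psi=\Psi_w$, define $\psi^\delta$ by the same
series with $\chi_\delta(x+S_n-y)$ in place of $1_{\{x+S_n>y\}}$. At each time
$n\ge0$ we stop the walk with probability $1-\chi_\delta(x+S_n)$, and we denote the
resulting time by $\tau'$. Put
$$
F(\xi,x):=\E_\xi[z^{-\tau'}\psi^\delta(\xi_{\tau'},x+S_{\tau'})],\qquad x\in\R.
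$$
Decomposing according to $\tau'$ and using \eqref{eq:soft}, we see that $F$ is
smooth and $\|F\|_{k_0+1}\le Ce^{C\sqrt\ell}$.

We first compare $F$ with $\cE_w\psi$ for $x\ge\ell$. The times $\tau$ and $\tau'$
agree unless the walk visits $(0,\delta)$. Also
$|\psi|+|\psi^\delta|\le C\ell^B$ on $\{x\le1\}$. Hence
\begin{multline*}
|F-\cE_w\psi|\le\sum_{n\ge1}|z|^{-n}\Big(C\ell^B\pr_\xi(0<x+S_n<\delta)\\
+\E_\xi\big[|\psi-\psi^\delta|(\xi_n,x+S_n);x+S_n\le0\big]\Big).
\end{multline*}
For $n\le\ell$ the terms are $O(e^{-c\ell})$ by \eqref{eq:max}. For $n>\ell$,
\eqref{eq:anti} shows that every interval of length $\delta$ has probability at most
$C\delta$ at time $n$ and at all later times. So the expression in brackets is at
most $C\ell^B\delta$. Thus $F-\cE_w\psi$ is negligible on $\{x\ge\ell\}$.

The function $G:=zF-PF$ vanishes for $x\ge\delta$, and
$\|G\|_{k_0}\le Ce^{C\sqrt\ell}$. Since $F$ is bounded,
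$F=\sum_{n\ge0}z^{-n-1}P^nG$. By \eqref{eq:inv}, for $\alpha<0$ close enough to $0$,
$$
F(\xi,x)=\frac1{2\pi i}\int_{\Re\theta=\alpha}
e^{\theta x}(z-P_\theta)^{-1}\widetilde G(\theta)(\xi)\,d\theta .
$$
We move the line to $\Re\theta=-a$. By \eqref{eq:pert} and \eqref{eq:high}, the only
pole crossed is the simple pole at $\theta(-w)$. As $\Pi_\theta$ has rank one, the
residue is a multiple of $e_{-w}$. On the new line we have
$\|(z-P_\theta)^{-1}\|\le C(1+|\theta|)^A$ and
$\|\widetilde G(\theta)\|\le C(1+|\theta|)^{-k_0}\|G\|_{k_0}$. The remaining integral
is therefore $O(e^{C\sqrt\ell-ax})$, which is negligible for $x\ge\ell$.
\end{proof}

The next lemma replaces the Wiener--Hopf factorisation.

\begin{lemma}\label{lem:ratio}
Let $\psi_w$ be $e_w$ or $\Psi_w^*$. There exist bounded functions
$K_j(\xi,x,y)$ such that, for all fixed $J,B\ge1$ and uniformly in $\xi$ and
$x,y\ge0$,
$$
\cE_w\psi_w=e^{\theta(-w)x}\sum_{j<J}K_jw^j+O(|w|^J),\qquad
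w\in\cW,\ \Re w^2\ge|w|^B .
$$
Each $K_j$ converges faster than any power as $x\to\infty$. For $e_w$ it does not
depend on $y$, and for $\Psi_w^*$ it is $O((1+y)^{-N})$ for every $N$.
\end{lemma}
\begin{proof}
Let $\ell$ be large and $T:=T_{2\ell}$. For $0\le x\le2\ell$ put
\begin{align*}
\cE_w^-\psi(\xi,x)&:=\E_\xi[z^{-T}\psi(\xi_T,x+S_T);x+S_T\le0],\\
\cE_w^+\psi(\xi,x)&:=\E_\xi[z^{-T}\psi(\xi_T,x+S_T);x+S_T>2\ell].
\end{align*}
Note that $T=\tau$ on $\{x+S_T\le0\}$. By \eqref{eq:visits}, \eqref{eq:over} and
the Cauchy--Schwarz inequality, there is $\eps>0$, independent of $\ell$, such that
$\cE_w^-\psi_w$ and $\cE_w^-e_{-w}$ are holomorphic and uniformly bounded in the
\emph{whole} disc $|w|\le\eps/\ell$. The same estimates give, in this disc,
$$
|\cE_w^-e_{-w}-\pr_\xi(x+S_T\le0)|\le C\eps .
$$
Fix $\xi_*\in\X$. By \eqref{eq:ruin}, the last probability is at least $1/3$ at the
point $(\xi_*,\ell)$. So, if $\eps$ is small, the functions
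\begin{align*}
c_\ell(w)&:=\frac{\cE_w^-\psi_w(\xi_*,\ell)}{\cE_w^-e_{-w}(\xi_*,\ell)},\\
K^\ell(w)&:=c_\ell(w)h_{\theta(-w)}(\xi)
+1_{\{x\le2\ell\}}e^{-\theta(-w)x}\,\cE_w^-\big(\psi_w-c_\ell(w)e_{-w}\big)(\xi,x)
\end{align*}
are holomorphic and uniformly bounded for $|w|\le\eps/\ell$.

Now let $w\in\cW$, $|w|\le\eps/\ell$ and $\Re w^2\ge\ell^{-3B}$. Take $c_*$ from
Lemma~\ref{lem:far} and put $D:=\cE_w\psi_w-c_*e_{-w}$. Optional stopping gives
$e_{-w}=\cE_w^-e_{-w}+\cE_w^+e_{-w}$. By the strong Markov property at $T$,
\begin{equation}\label{eq:D}
D=\cE_w^-(\psi_w-c_*e_{-w})+\cE_w^+D,\qquad0\le x\le2\ell .
\end{equation}
Since $D$ is negligible on $\{x\ge\ell\}$ and $|z|>1$, the term $\cE_w^+D$ is
negligible. Evaluating \eqref{eq:D} at $(\xi_*,\ell)$, we find that
$c_*-c_\ell(w)$ is negligible. Substituting this back, we conclude that
\begin{equation}\label{eq:approx}
\cE_w\psi_w-e^{\theta(-w)x}K^\ell(w)\quad\text{is negligible for all }x\ge0.
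\end{equation}

Apply \eqref{eq:approx} with $\ell$ and with $2\ell$ on the real segment
$[\eps/4\ell,\eps/2\ell]$. It shows that $K^\ell-K^{2\ell}$ is negligible on this
segment if $x\le5\ell$. The same is then true for all $x$, because both functions
are independent of $x$ for $x>4\ell$. The difference is holomorphic and bounded in
the disc $|w|<\eps/2\ell$. In this disc slit along the segment, the harmonic measure
of the segment seen from any point with $|w|\le\eps/8\ell$ exceeds an absolute
constant. By the two-constants theorem, $K^\ell-K^{2\ell}$ is negligible for
$|w|\le\eps/8\ell$.

By Cauchy's inequalities, the Taylor coefficients $K_j^\ell$ of $K^\ell$ converge
uniformly along $\ell=2^i$ to bounded functions $K_j$, and $K_j-K_j^\ell$ is
negligible. The convergence of $K_j$ as $x\to\infty$ follows because $K_j^\ell$ does
not depend on $x$ for $x>2\ell$. For $\Psi_w^*$ we have
$|K_j^\ell|\le C_j\ell^je^{-ay}$, and taking $\ell$ of order $y$ gives the decay in
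$y$.

Finally, let $w\in\cW$ be small with $\Re w^2\ge|w|^B$, and choose $\ell=2^i$ of
order $|w|^{-1/2}$. Then \eqref{eq:approx} applies, and
$$
K^\ell(w)=\sum_{j<2J}K_j^\ell w^j+O\big((\ell|w|)^{2J}\big)
=\sum_{j<J}K_jw^j+O(|w|^J).
$$
Since $|e^{\theta(-w)x}|\le1$, the lemma follows.
\end{proof}

We insert these expansions into \eqref{eq:Psi}. In the part coming from $\Psi_w^*$ we
write $1=e^{-\theta(w)y}e^{\theta(w)y}$ and replace the last factor by its Taylor
polynomial in $w$ of degree $J-1$. This causes an error $O(|w|^J(1+y)^J)$, and the
decay of the $K_j$ absorbs all powers of $y$. Thus, for $w\in\cW$ with
$\Re w^2\ge|w|^B$,
\begin{equation}\label{eq:gen}
w^2\sum_{n\ge0}z^{-n}R_n
=e^{\theta(-w)x-\theta(w)y}\sum_{j<J}L_j(\xi,x,y)w^j+O(|w|^J).
\end{equation}
The $L_j$ are bounded and converge faster than any power as $x\to\infty$ and as
$y\to\infty$. The function $\Psi_w^*$ does not contribute to $L_0$ and $L_1$, so these
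do not depend on $y$. To identify them, let $w\downarrow0$ along the real line.
Optional stopping gives $\cE_we_{-w}=e_{-w}$, and $(e_w-e_{-w})/2w\to x+m$. By
\eqref{eq:over} and dominated convergence,
$$
\cE_we_w=e_{-w}+2w\,(x+m-V)+o(w).
$$
Moreover, $\beta(0)=\nu(f)$, and $\beta(w)=1-\kappa w/6+O(w^2)$ for $f=1$. Therefore
\begin{equation}\label{eq:L}
L_0=\nu(f),\qquad\text{and}\quad L_1=m-2(V-x)-\kappa/6\quad\text{for }f=1.
\end{equation}

Relation \eqref{eq:gen} concerns only points $z$ near $1$. To invert it we need to
know that $R_n$ varies slowly with $n$. Write $\nabla R_n:=R_{n+1}-R_n$.

\begin{lemma}\label{lem:time}
There are $A'$ and $\eps_0\in(0,1/4)$ such that
$|\nabla^kR_n|\le C_kn^{A'-\eps_0k}$ for all $k,n\ge1$, uniformly in $\xi$ and
$x,y\ge0$.
\end{lemma}
\begin{proof}
Fix $k$, let $n$ be large and put $\ell:=\lceil n^{1/4}\rceil$. Consider
$$
\overline R_j(\xi,x):=\E_\xi[f(\xi_j);x+S_j>y,\tau>j],\qquad n/2\le j\le n.
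$$
Suppose first that $x\ge\ell$. By \eqref{eq:max}, for $0\le i\le k$,
$$
\overline R_{j+i}=P^{\ell+i}\big(1_{\{x>0\}}\overline R_{j-\ell}\big)+O(e^{-c\ell}).
$$
Let $\psi$ be obtained from $1_{\{x>0\}}\overline R_{j-\ell}$ by replacing each
indicator of a half-line by the corresponding shift of $\chi_\delta$. By
\eqref{eq:soft}, $\|\psi\|_{k_0}\le C(n/\delta)^{A_1}$, where $A_1$ depends only on
$A$. By \eqref{eq:anti}, the replacement changes the right hand side by at most
$Cn(\delta+\delta^{-A}\rho^\ell)$. Hence \eqref{eq:diff} gives
$$
|\nabla^k\overline R_j|\le C_k\big(\ell^{1-k}(n/\delta)^{A_1}+n\delta
+n\delta^{-A}\rho^\ell+e^{-c\ell}\big).
$$
The choice $\delta=\ell^{-k/(A_1+1)}$ yields a bound of the required form. The same
argument applies to $\E_\xi[f(\xi_n);x+S_n>y]$ for every $x$.

If $x<\ell$, we stop the walk at $T=T_{2\ell}$. By \eqref{eq:visits},
$\pr_\xi(T>n/2)\le Ce^{-c\sqrt n}$. So
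$$
\nabla^k\overline R_n(\xi,x)=\E_\xi\big[(\nabla^k\overline R)_{n-T}(\xi_T,x+S_T);
\,x+S_T>2\ell,\ T\le n/2\big]+O(e^{-c\sqrt n}),
$$
and the first case applies. It remains to note that
$R_n=\E_\xi[f(\xi_n);x+S_n>y]-\overline R_n$.
\end{proof}

We can now invert \eqref{eq:gen}. Fix a large $N$ and put
$$
M:=\lceil n^{\eps_0/2}\rceil,\qquad Q_0(z):=\Big(\frac{1+z}2\Big)^M,\qquad
Q:=1-(1-Q_0)^k=\sum_jQ^{(j)}z^j.
$$
The polynomial $(Q_0-1)/(z-1)$ has non-negative coefficients with sum $M/2$. By
Lemma~\ref{lem:time}, if $k$ is large enough then
\begin{equation}\label{eq:filter}
R_n+O(n^{-N})=\sum_jQ^{(j)}R_{n+j}
=\frac1{2\pi i}\oint_{|z|=e^{1/n}}z^{n-1}Q(z)\sum_{j\ge0}z^{-j}R_j\,dz .
\end{equation}
The identity $|1+z|^2=2+2|z|^2-|1-z|^2$ shows that, for $|z|\le e^{1/n}$,
\begin{equation}\label{eq:Q}
|Q(z)|\le C_ke^{-cM|z-1|^2},\qquad|Q(z)-1|\le C_k(M|z-1|)^k .
\end{equation}
The series in \eqref{eq:filter} is $O(n)$. So we may restrict the integral to
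$|\arg z|\le M^{-1/3}$. On this arc $z=e^{w^2/2}$ with $w\in\cW$, $\Re w^2=2/n$ and
$|w|\le Cn^{-\eps_0/12}$. Hence \eqref{eq:gen} applies with a fixed $B$. For large $J$
it gives
$$
R_n=\sum_{j<J}\frac{L_j}{2\pi i}\int
e^{nw^2/2+\theta(-w)x-\theta(w)y}\,Q(e^{w^2/2})\,w^{j-1}dw+O(n^{-N}).
$$

The integrands are now holomorphic for $0<|w|<w_0$. We move the path to the arc
$\{|w|=n^{-1/2},\,|\arg w|\le3\pi/8\}$ followed by segments of the rays
$\arg w=\pm3\pi/8$. The circular arcs joining the old and new endpoints contribute
$O(n^{-N})$, by the first bound in \eqref{eq:Q}. On the new path
\begin{equation}\label{eq:dom}
\big|e^{nw^2/2+\theta(-w)x-\theta(w)y}\big|\le Ce^{-cn|w|^2-c|w|(x+y)}.
\end{equation}
By the second bound in \eqref{eq:Q}, replacing $Q$ by $1$ costs $O((M/n)^k)$. After
the substitution $w=\zeta/\sqrt n$, the $j$-th term becomes
$$
\frac{L_jn^{-j/2}}{2\pi i}\int e^{\zeta^2/2-(u+v)\zeta}
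\exp\Big(\sum_{i\ge2}\frac{\theta_i((-1)^iu-v)\zeta^i}{n^{(i-1)/2}}\Big)
\zeta^{j-1}d\zeta .
$$
We expand the second exponential in powers of $n^{-1/2}$. On the path we have
$|\zeta|\ge1$, and the terms of the sum in the exponent add up in absolute value to
$o((u+v)|\zeta|)$. So the Taylor remainder of order $r$, multiplied by the rest of the
integrand, is at most $Cn^{-(r+1)/2}e^{-c|\zeta|^2}$, uniformly in $u,v\ge0$. Extend
the rays to infinity and use
\begin{equation}\label{eq:herm}
\frac1{2\pi i}\int e^{\zeta^2/2-t\zeta}\zeta^l\,d\zeta=
\begin{cases}(-1)^l\ph^{(l)}(t),&l\ge0,\\1-\Phi(t),&l=-1.\end{cases}
\end{equation}
This yields
\begin{equation}\label{eq:R}
R_n=\nu(f)\big(1-\Phi(v+u)\big)+\ph(v+u)\sum_{j=1}^r\frac{q_j(u,v)}{n^{j/2}}
+O\big(n^{-(r+1)/2}\big).
\end{equation}
The coefficients of $q_j$ are linear combinations of $L_0,\dots,L_j$, and
$q_1=L_1+\kappa L_0(v^2-u^2)/6$. By \eqref{eq:L}, this is the formula stated in the
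theorem.

It remains to expand $\E_\xi[f(\xi_n);S_n>t]$ with $t=y-x$, which is the usual
Edgeworth computation. By \eqref{eq:max} and (A1) we may assume that
$|t|\le n^{2/3}$, so that $\eps_n$ in \eqref{eq:free} is exponentially small. Move the
segment to $\Re\theta=n^{-1/2}$ if $t\ge0$. If $t<0$, move it to
$\Re\theta=-n^{-1/2}$ and collect the residue $\nu(f)$. The horizontal pieces are
exponentially small. Put $\theta=\zeta/\sqrt n$ and expand
$e^{n\lambda(\theta)-\zeta^2/2}\Pi_\theta f$ in powers of $n^{-1/2}$. Then
\eqref{eq:herm} gives
$$
\E_\xi[f(\xi_n);S_n>t]=\nu(f)\big(1-\Phi(v-u)\big)
+\ph(v-u)\sum_{j=1}^r\frac{p_j(v-u)}{n^{j/2}}+O\big(n^{-(r+1)/2}\big),
$$
with $p_1$ as stated. Subtracting \eqref{eq:R}, we obtain \eqref{eq:main}.
Theorem~\ref{thm:main} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In the computation leading to \eqref{eq:R}, a monomial of degree $l$ in $(u,v)$ that
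occurs with $n^{-j/2}$ is multiplied by $\zeta^{j+l-1}$. By \eqref{eq:herm},
$q_j(-u,-v)=(-1)^{j-1}q_j(u,v)$. For the free walk, $n^{-j/2}$ occurs only with the
powers $\zeta^{j-1+2l}$, so $p_j(-t)=(-1)^{j-1}p_j(t)$. The function
$\Phi(v+u)-\Phi(v-u)$ is odd in $(u,v)$.

Take $2r+2$ terms in \eqref{eq:main} and apply Taylor's formula in $(u,v)$ at the
origin, with the coefficients of the polynomials held fixed. By the parities just
noted, only odd powers of $n^{-1/2}$ appear. The remainder is as stated. The first
coefficient is $U_0=\ph(0)(2x\nu(f)+p_1(0)-L_1)$. It does not depend on $y$ and equals
$2\ph(0)V$ for $f=1$. The last assertions follow by putting $y=0$ and by taking
differences in $n$ and in $y$.
\end{proof}

\section{Products of random matrices}
We prove Proposition~\ref{prop:matrix}. Let $\X$ be the projective space of $\R^d$
with its angular distance $\mathsf d$, and let $\B$ consist of the $\alpha$-H\"older
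functions, where $\alpha\in(0,\eps/2]$ is small. Under strong irreducibility and
proximality, Le Page's theorem gives (A1), including $\lambda''(0)>0$, together with
the contraction estimate
\begin{equation}\label{eq:contr}
\E\,\mathsf d(\xi_n,\xi_n')^\alpha\le C\rho^n\mathsf d(\xi_0,\xi_0')^\alpha
\end{equation}
for two trajectories driven by the same matrices. See \cite[Chapter~V]{BL} and
\cite{BQ}.

The function $\mathbf e\mapsto\log|g\mathbf e|$ is Lipschitz on the unit sphere with
constant $\|g\|\|g^{-1}\|$. Hence, for $H$ as in (A2),
\begin{multline*}
\big|H(S_1,\dots,S_n)(\xi_n)-H(S_1',\dots,S_n')(\xi_n')\big|\\
\le\mathsf d(\xi_n,\xi_n')^\alpha
+C\sum_{k=1}^n\big(\|g_k\|\|g_k^{-1}\|\big)^\alpha\,
\mathsf d(\xi_{k-1},\xi_{k-1}')^\alpha .
\end{multline*}
The matrix $g_k$ is independent of $(\xi_{k-1},\xi_{k-1}')$. By \eqref{eq:contr}, the
expectation of the right hand side is at most $C\mathsf d(\xi_0,\xi_0')^\alpha$. This
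proves (A2).

A Zariski dense subsemigroup of $SL_d(\R)$ is strongly irreducible and proximal, and
the spectral radius of $P_{ib}$ is then less than $1$ for every real $b\ne0$; see
\cite{BQ,GL}. The rest of (A3) is Li's spectral gap theorem \cite{Li}. It states that,
for a Zariski dense law with an exponential moment and every small enough $\alpha>0$,
there are $C$ and $\rho<1$ such that the uncentred transfer operators on
$\alpha$-H\"older functions satisfy
$$
\|P_\theta^n\|\le C|\Im\theta|^{2\alpha}\rho^n,\qquad n\ge1,
$$
whenever $|\Re\theta|$ is small enough and $|\Im\theta|$ is large enough. The version
on the flag variety implies this one by pulling functions back from $\X$. Centring
multiplies $P_\theta$ by $e^{-\theta\gamma}$, which preserves the bound in a narrower
strip. This completes the proof.

\end{document}
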